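\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fk{\mathfrak k}
\def\fm{\mathfrak m}
\def\cK{\mathcal K}
\def\cT{\mathcal T}
\def\cE{\mathcal E}
\def\tV{\widetilde V}

\numberwithin{equation}{section}

\title[On the identities of solvable Lie algebras]{On the finite basis problem for solvable Lie algebras with a standard identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

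\begin{document}

\begin{abstract}
Vector fields in finitely many variables satisfy a standard Lie identity.
We prove that, in characteristic zero, every solvable Lie algebra with a
standard identity has a finite basis of identities. In particular, this
holds for all solvable Lie algebras of vector fields.
\end{abstract}

\maketitle

\section{Introduction}

The finite basis problem, or Specht problem, asks whether all identities of
an algebra follow from finitely many of them. For associative algebras in
characteristic zero the answer is positive \cite{Kemer}. For Lie algebras it
is negative in positive characteristic (\cite{VL}, \cite{Dr74}) and unknown
in characteristic zero, see \cite[Problem 8.9]{Dr26}. Finite-dimensional Lie
algebras of characteristic zero are finitely based \cite{Ilt}. Among solvable
algebras, the main positive results concern those with a nilpotent derived
algebra (\cite{BVL}, \cite{Kras}) and those satisfying
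$[[x_1,x_2,x_3],[x_4,x_5,x_6]]=0$ \cite{Vol}.

A Lie algebra is said to satisfy a {\em standard identity} if, for some $m$,
\begin{equation}\label{eq:St}
\sum_{\sigma\in S_m}(-1)^\sigma
[x_{\sigma(1)},[x_{\sigma(2)},\dots ,[x_{\sigma(m)},x_0]\dots ]]=0 .
\end{equation}
Algebras with a nilpotent derived algebra have this property. So do vector
fields in $n$ variables, with $m=(n+1)^2$ \cite[Section 2.1.3]{Bah}. For
vector fields on the line, \eqref{eq:St} was recently shown to be a basis of
identities \cite{DPWZ}. In several variables the solvable subalgebras are
already complicated. For example, the algebra of triangular derivations
\[
\mathfrak u_n=\Bbbk\partial_1+\Bbbk[z_1]\partial_2+\dots
+\Bbbk[z_1,\dots,z_{n-1}]\partial_n
\]
has derived length $n$, and its derived algebra is not nilpotent for $n\ge3$.

In this paper, we solve the finite basis problem for all solvable Lie
algebras satisfying \eqref{eq:St}, with no restriction on the derived length
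or on~$m$. We deduce this from a stronger statement: tensor powers of the
relatively free algebra satisfy the ascending chain condition (ACC) for
subspaces closed under substitutions. The proof gives no bound on the degrees
of the identities in a basis. It does not apply to the non-solvable algebra
of all vector fields, nor to solvable algebras without a standard identity.

The symbol of \eqref{eq:St} is a Pfaffian. Hence the linear forms which
control the identities are characters of subalgebras of bounded codimension.
If a complement to such a subalgebra is spanned by free generators, then
these generators act as derivations, and one arrives at ideals of
differential polynomials closed under the substitutions $x\mapsto x'$. Such
ideals yield to the method of \cite{Cohen}, \cite{SS17}. The main difficulty
is to return from this localization to the original algebra. For this purpose
we prove a vanishing theorem of Serre type on flag varieties, which is
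uniform in the degree and in the number of variables.

Several ingredients have predecessors. An algebra parametrizing subalgebras
of codimension one is the main tool of \cite{DPWZ}. Grassmannians are used to
study equivariant modules in \cite{SS19}, and local cohomology is bounded by
means of homology in \cite{CMNR}. An induction over degenerate loci, based on
the Artin--Rees lemma, proves the ACC for tensor modules over vector fields
in \cite{FKK}.

The field $\Bbbk$ has characteristic zero. We write $L$ for the free Lie
algebra on a space $V$ with a countable basis, and $L'=L^{(1)}$,
$L^{(2)},\dots$ for its derived series. Since \eqref{eq:St} implies the
standard identities of higher degrees, we fix an even $m\ge 4$.
For an ideal $D$ of $L$, put $U=U(L/D)$ and $W=D/[D,D]$. We use the exact
sequence of left $U$-modules (the Magnus embedding \cite{Shm})
\begin{equation}\label{eq:Magnus}
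0\to W\xrightarrow{\ \partial\ }\Omega\to U\to\Bbbk\to0,
\qquad \Omega=U\otimes_{U(L)}U(L)_+\cong U\otimes V,
\end{equation}
where $\partial$ is induced by $L\subset U(L)_+$. A derivation $\delta$ with
$\delta(V)\subseteq D$ acts on $W$ as $\partial$ followed by the $U$-linear
map $v\mapsto\delta(v)$.

The plan of the paper is the following.

In Section~2 we introduce good modules, for which both the ACC and the
vanishing theorem hold. The two properties will be proved together by
induction on the derived length.

Section~3 contains the base of the induction. It combines a regularity bound
for differential ideals with Bott's theorem.

In Section~4 we pass from tensor powers of a Lie algebra to its symmetric
algebra modulo Pfaffians.

In Section~5 we pass from this symmetric algebra to tensor powers of the next
solvable quotient, and then derive the finite basis theorem.

\section{Good modules}

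A {\em flag} is a decomposition $V=Q_1\oplus\dots\oplus Q_s\oplus K$,
$s\ge0$, where the $Q_t$ are finite-dimensional. Put
\[
V_0=Q_1\oplus\dots\oplus Q_s,\qquad
K_t=Q_{t+1}\oplus\dots\oplus Q_s\oplus K ,
\]
and let $P\subseteq\GL(V)$ be the stabilizer of all $K_t$. Let $\fg$ be the
Lie algebra of derivations of $L$ which kill almost all basis vectors and
whose linear parts preserve all $K_t$. We regard $Q_t=K_{t-1}/K_t$ as a
$\fg$-module through the linear part.

By a {\em module} we mean a graded $\fg$-subquotient of a direct sum of
tensor products of copies of $L$ and $Q_t^*$, where $\deg V=1$ and
$\deg Q_t^*=-1$. We require the degrees to be bounded below, and each
homogeneous component to have finite length over $\GL(K)$. A module is a
polynomial functor of $K$ and is determined by its elements multilinear in
the basis of~$K$. Thus $K$ may be replaced with a finite-dimensional space,
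or with a graded space under the usual sign rule. In the latter case the
result is stable under the corresponding graded derivations.

Put
\[
\fk=K+L',\quad \fa=L/[\fk,\fk],\quad \fm=\fk/[\fk,\fk],\quad
\fa'=L'/[\fk,\fk].
\]
A {\em coefficient algebra} is an algebra
\[
C=\Sym\big(\fa^{\oplus p}\oplus (Q^*\otimes\fa')\big),
\]
where $p\ge0$ and $Q$ is the direct sum of some of the modules $Q_t$. All
actions of $C$, and of other algebras below, are assumed compatible with the
action of~$\fg$.

Let $\tV=\bigoplus_{r\ge2}\Lambda^rV$, where $\Lambda^rV$ has degree $r$ and
homological degree $r-1$. Write $N[\tV]$ for the value of a module $N$ on
$K\oplus\tV$. The free graded Lie algebra $L[\tV]$ has the cobar differential
\[
d(v_1\wedge\dots\wedge v_r)=\tfrac12\sum\pm[v_I,v_J],
\]
where the sum is over the splittings of $\{1,\dots,r\}$ into two nonempty
sets. This is the standard free resolution of the abelian Lie algebra $V$
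\cite{LV}. So $L[\tV]$ has homology $V$, and $\fk[\tV]$ has homology~$K$.

Let $\Xi=\Sym(V_0)=U(L/\fk)$. By \eqref{eq:Magnus},
\begin{equation}\label{eq:m}
\fm=(\Xi\otimes K)\oplus Z,\qquad \fa'=(\Xi_+\otimes K)\oplus Z,
\qquad Z=\ker(\Xi\otimes V_0\to\Xi).
\end{equation}
Moreover, $\fm[\tV]$ is the truncated Koszul complex
$\dots\to\Xi\otimes\Lambda^3V\to\Xi\otimes\Lambda^2V\to\fm$. Hence
\begin{equation}\label{eq:Hm}
H_i(\fm[\tV])=\Lambda^{i+1}K,\qquad H_i([\fk,\fk][\tV])=\Lambda^{i+2}K .
\end{equation}

For a $C$-module $N$, define a complex of $P$-modules
\[
\cK(N)=\Sym(Q^*\otimes\tV)\otimes N[\tV].
\]
Its differential extends $d$ and sends a generator $\theta\otimes v$ to the
element $\theta\otimes dv$ of $C[\tV]$, which acts on $N[\tV]$. The functor
$\cK$ is exact, and $\cK_0(N)=N$. The part of $\cK_i(N)$ of degree $n$
involves only the component of $N$ of degree $n-i$.

Let $1\le t\le s$ and $G_t=\GL(K_{t-1})$. A complex $\mathcal X$ of
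$P$-modules defines a complex of homogeneous bundles on $G_t/(P\cap G_t)$,
and we denote its hypercohomology by $H^j_t(\mathcal X)$. All statements
about cohomology are made for each degree separately, with $K$ of finite
dimension which is sufficiently large for that degree. For
$e=(e_t,\dots,e_s)$, let $\mathcal X(e)$ be the twist of $\mathcal X$ by
$\bigotimes_{l\ge t}\det(Q_l)^{e_l}$. We call $e$ {\em $c$-large} if
$e_s\ge c$ and $e_l-e_{l+1}\ge c$ for $t\le l<s$.

A complex $\cT$ of polynomial $P$-modules in nonnegative homological degrees
is {\em admissible} if it has finite length in each degree and, for some
constant $a$, each $H_i(\cT)$ lies in degrees at most $a(i+1)$. Tensor
products of admissible complexes are admissible.

\begin{definition}
A $C$-module $N$ is {\em positive} if for every admissible $\cT$ there is $c$
such that
\[
H^j_t\big(\cK(N)\otimes\cT(e)\big)=0
\]
for all $j>0$, all $t$, and all $c$-large $e$. A $C$-module, possibly with
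additional operators, is {\em good} if its submodules satisfy the ACC and are
positive. Here submodules must be stable under $\fg$, $C$, and the additional
operators.
\end{definition}

\begin{lemma}\label{lem:closure}
{\rm (i)} If $N_1\subseteq N$ and $N_1$ is positive, then $N$ is positive if
and only if $N/N_1$ is. Good modules are closed under subquotients and
extensions.

{\rm (ii)} If $N$ has a filtration by submodules, finite in each degree, and
$\gr N$ is positive, then $N$ is positive.

{\rm (iii)} If $N$ is positive and $D$ is a T-ideal of $L$ or $D=[\fk,\fk]$,
then $N\otimes D$ is positive.
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from long exact sequences. In (iii), we have
$\cK(N\otimes D)=\cK(N)\otimes D[\tV]$. If $D$ is a T-ideal, then $D[\tV]$
consists of $\GL(V)$-modules, i.e., of trivial bundles, placed in nonnegative
homological degrees. If $D=[\fk,\fk]$, then $D[\tV]$ is admissible
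by~\eqref{eq:Hm}.
\end{proof}

Let $T_0$ be the span of all values of \eqref{eq:St} in $L$. It is a T-ideal.
The associative standard polynomial of degree $m$ equals
\begin{equation}\label{eq:Pf}
2^{-m/2}\sum_{\sigma\in S_m}(-1)^\sigma
[x_{\sigma(1)},x_{\sigma(2)}]\cdots[x_{\sigma(m-1)},x_{\sigma(m)}],
\end{equation}
so $T_0\subseteq L^{(2)}$. Put
\[
D_1=[\fk,\fk],\qquad D_n=L^{(n)}+T_0\quad(n\ge2),\qquad \fh_n=L/D_n .
\]
Then $[D_n,D_n]\subseteq D_{n+1}\subseteq D_n$. Let $A_n$ be the quotient of
$\Sym(\fh_n)$ by the Pfaffians \eqref{eq:Pf} with $x_i\in\fh_n$. An
{\em $n$-tensor module} is a finite direct sum of tensor products of copies
of $\fh_n$ and $Q_t^*$. We will prove the following assertions for all flags,
all coefficient algebras $C$, all $n$-tensor modules $E$, and all~$q$:
\begin{itemize}
\item[$(\mathrm I_n)$] $C\otimes E$ is good;
\item[$(\mathrm{II}_n)$] $C\otimes A_n^{\otimes q}\otimes E$ is good as a
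module over $C\otimes A_n^{\otimes q}$.
\end{itemize}

\section{Differential ideals and Bott's theorem}

Let $Y_1,Y_2$ be finitely generated $\Xi$-modules. Grade
$B=\Sym((Y_1\otimes K)\oplus Y_2)$ by the number of factors. Call a
homogeneous ideal of $B$ {\em stable} if it is preserved by the derivations
induced by $\Xi\otimes\mathfrak{gl}(K)$ on the first summand and by $\Xi_+$
on the second one. The averaging in the next proof is similar to that of
\cite{Sam}, and the regularity bound is close to \cite{KM}.

\begin{lemma}\label{lem:Cohen}
Stable ideals satisfy the ACC. For each stable ideal $J$ there is $c_0$ such
that $\Tor^B_l(J,\Bbbk)$ involves at most $l+c_0$ factors, for all~$l$.
\end{lemma}

\begin{proof}
We may assume that $Y_1,Y_2$ are free. Indeed, passing to free covers
multiplies $\Tor(B/J,\Bbbk)$ by the exterior algebra on the space of new
linear relations.

For finite ordered sets $I,\Pi$, put
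$B(I,\Pi)=Y_1^{\otimes I}\otimes Y_2^{\otimes\Pi}$. The invariants of the
symmetric group of $\Pi$ in this space form the part of $B$ which is
multilinear in $|I|$ basis vectors of $K$ and has $|\Pi|$ factors from $Y_2$.
Let $J(I,\Pi)$ be spanned by the tensors $(af)\otimes z$, where
$\Pi'\subseteq\Pi$, $f\in J$ is an invariant in $B(I,\Pi')$,
$a\in\Xi^{\otimes\Pi'}$, and $z\in Y_2^{\otimes(\Pi\setminus\Pi')}$.
Averaging over the permutations of $\Pi'$ replaces $a$ with a polynomial in
power sums, and these preserve $J$. Further averaging over the permutations
of $\Pi$ is a multiplication in $B$. So the invariants of $J(I,\Pi)$ form
exactly the corresponding part of~$J$.

Monomials of $B(I,\Pi)$ are words whose letters are monomials of
$Y_1\oplus Y_2$. Order them lexicographically, using a monomial order on the
letters. The set of leading words of the spaces $J(I,\Pi)$ is closed under
inserting letters in either part of a word and under multiplying a letter by
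a monomial of $\Xi$. By the lemmas of Dickson and Higman \cite{Hig}, such
sets satisfy the ACC, and each is generated by finitely many words
$w_1,\dots,w_k$. This proves the first claim. Let $c_0$ be the sum of the
lengths of the~$w_i$.

The multilinear part of the Koszul complex of $J$ consists of the invariants
in a complex whose terms are indexed by the subsets $T\subseteq I\sqcup\Pi$.
The term with index $T$ has $J(T\cap I,T\cap\Pi)$ in the positions from $T$
and arbitrary tensors in the other $l$ positions. After passing to leading
words, it splits into complexes indexed by words $w$. The complex of $w$ is
spanned by the sets $T$ for which the subword $w|_T$ is a leading word, and
its differential adds a position. It suffices to show that its homology lies
in $|T|\le c_0$.

Read $w|_T$ from the left, and record for each $i$ the longest prefix of
$w_i$ which embeds, with divisibility of letters, into the part already read.
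Call this record the state. Then $w|_T$ is a leading word if and only if some
$w_i$ is completed. Consider the analogous complex for an arbitrary initial
state, in which $c'$ letters of the $w_i$ remain unmatched. We claim that its
homology lies in $|T|\le c'$. This is clear for the empty word. If the first
letter of $w$ does not change the state, the complex is a cone. Otherwise,
the sets containing the first position form a subcomplex. It is the complex
of a shorter word with a smaller $c'$, in which $|T|$ is shifted by one. The
quotient is the complex of the shorter word with the same $c'$. Induction on
the length of $w$ proves the claim.
\end{proof}

For a $C$-module $N$ and an admissible $\cT$, let
\[
\cE(N)=\cK(N)\otimes\Lambda(V^{\oplus p})\otimes\cT
\]
be the Koszul complex of $\cK(N)\otimes\cT$ with respect to the generators
$V^{\oplus p}\subseteq\fa^{\oplus p}$ of $C$. Note that
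\begin{equation}\label{eq:remove}
H^{>0}_t(\cE(N)(e))=0\quad\Longrightarrow\quad
H^{>0}_t(\cK(N)\otimes\cT(e))=0 .
\end{equation}
This follows by induction on the degree: the terms with
$\Lambda^{>0}(V^{\oplus p})$ are components of $\cK(N)\otimes\cT$ of smaller
degree, multiplied by trivial bundles and shifted to higher homological
degrees. Put $\nu=\dim V_0$ and $\lambda^-=\max(-\lambda,0)$.

\begin{lemma}\label{lem:shapes}
Let $E$ be a $1$-tensor module. Then $C\otimes E$ satisfies the ACC. For each
submodule $N$, the modules $H_i(\cE(N))$ have finite length, and there are
constants $c_0,c_1$ with the following property. If a composition factor of
$H_i(\cE(N))$ has highest weight $(\lambda_1,\dots,\lambda_\nu;\mu)$, then
$i=l+k+z-1$ for some $l,k\ge0$, $z\ge1$ such that
\begin{gather}
\sum_a\lambda_a^-\le l+k+z/2+c_0,\label{eq:neg}\\
S_\mu(K)\subseteq\Lambda^k(\Lambda^2K\otimes\Bbbk^\nu)\otimes K^{\otimes h}
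\quad\text{for some } h\le l+c_1z .\label{eq:mu}
\end{gather}
Here $S_\mu$ denotes the Schur functor.
\end{lemma}

\begin{proof}
We may assume that $E$ is a single tensor product. Pass to the associated
graded module twice: first for the number of factors in $C$, then for the
filtration induced by $\fa\supseteq\fm$. The generators of $Q^*\otimes\tV$
and $\Lambda(V^{\oplus p})$ are filtered accordingly. These operations
preserve strict inclusions and can only increase homology. So we may replace
$\fa$ with $V_0\oplus\fm$ and assume that $N$ is graded by the number of
factors.

By \eqref{eq:m}, the space $Y$ of generators of $C$ and each factor of $E$
now have the form $(Y_1\otimes K)\oplus Y_2$, where $\Xi_+$ kills $V_0$ and
$Q_t^*$. The derivations $x\mapsto f(\ad V_0)x'$, $x,x'\in K$, induce the
action of $\Xi\otimes\mathfrak{gl}(K)$. For $y\in V_0$, the derivation
$v\mapsto f(\ad V_0)[y,v]$, $v\in V$, induces multiplication by $fy$ on each
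factor. Regard $C\otimes E$ as the part of a larger symmetric algebra which
is linear in each factor of $E$. Then $N$ generates a stable ideal, and both
$N$ and $T_l=\Tor_l^C(N,\Bbbk)$ are recovered as the corresponding parts of
this ideal and of its Tor. By Lemma~\ref{lem:Cohen}, the ACC holds, and $T_l$
involves at most $l+c_0$ factors.

Replace $N$ with its Koszul resolution $C\otimes\Lambda(Y)\otimes N$, and
filter by the number of factors in $\Lambda(Y)\otimes N$. We see that the
composition factors of $H(\cE(N))$ occur among those of
\begin{equation}\label{eq:E1}
H\big(\cK(C)\otimes\Lambda(V^{\oplus p})\big)\otimes H(T_l[\tV])\otimes H(\cT),
\qquad l\ge0,
\end{equation}
with the homological degree raised by $l$. The complex
$\cK(C)\otimes\Lambda(V^{\oplus p})$ is the symmetric algebra of a complex.
By \eqref{eq:Hm}, its homology is the graded symmetric algebra on the spaces
\[
(Q^*\oplus\Bbbk^p)\otimes\Lambda^rK,\quad r\ge2,
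\]
of homological degree $r-1$.

In a term of \eqref{eq:E1}, let $k$ be the number of factors
$Q^*\otimes\Lambda^2K$, and define $z$ by $i=l+k+z-1$. Negative weights come
only from the spaces $Q_t^*$. At most $l+c_0$ of them occur in $T_l$, and
each factor $Q^*\otimes\Lambda^rK$ with $r\ge3$ contributes at least $2$ to
$z$. This gives \eqref{eq:neg}. A factor in $T_l[\tV]$ of homological degree
$r$ has degree at most $r+1$ in $K$. Together with the admissibility of
$\cT$, this gives \eqref{eq:mu}.

It remains to show that $H_r(T_l[\tV])$ has finite length. Its degree in $K$
is bounded, so we may fix a finite-dimensional $K$. The part of $T_l[\tV]$ of
homological degree $r$ with $a$ factors is finitely generated over the
algebra of symmetric elements of $\Xi^{\otimes a}$. This algebra is generated
by the power sums of the elements $fy$, $f\in\Xi$, $y\in V_0$. On
$\fm[\tV]$, multiplication by $fy$ equals $d\eta+\eta d$, where $\eta$ is
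induced by the odd derivation $v\mapsto f(\ad V_0)(y\wedge v)$,
$v\in V\oplus\tV$. This derivation acts on $T_l[\tV]$ as well. Hence the
power sums kill the homology, which is therefore finite-dimensional.
\end{proof}

\begin{proposition}\label{prop:base}
Let $N$ be a subquotient of $C\otimes E$, where $E$ is a $1$-tensor module,
and let $\cT$ be admissible. There is $c$ such that
\[
H^j_t(X(e))=0\quad\text{for } j>\max(0,i-2)
\]
whenever $X$ is a composition factor of $H_i(\cE(N))$ and $e$ is $c$-large.
In particular, $(\mathrm I_1)$ holds.
\end{proposition}

\begin{proof}
By the long exact sequence of homology, it suffices to consider a submodule
$N$. We use the notation of Lemma~\ref{lem:shapes}. Let $a=1,\dots,\nu'$
number the coordinates of $Q_t\oplus\dots\oplus Q_s$, let $e(a)\ge c$ be the
twist in the coordinate $a$, and put
\[
x_a=\lambda_a+e(a)+\nu'-a .
\]
By Bott's theorem \cite{Bott}, $H^j_t(X(e))\ne0$ only if the sequence
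\[
x_1,\dots,x_{\nu'},\ \mu_1-1,\ \mu_2-2,\ \dots
\]
has distinct terms and exactly $j$ increasing pairs. Suppose this happens for
some $j>\max(0,i-2)$.

Let $\mu'_b$ be the length of the $b$th column of $\mu$. The integers
different from all $\mu_r-r$ are the numbers $b-1-\mu'_b$, $b\ge1$
\cite[I.(1.7)]{Mac}, and exactly $\mu'_b$ of the numbers $\mu_r-r$ exceed
$b-1-\mu'_b$. So there are distinct indices $b_a$ with
$x_a=b_a-1-\mu'_{b_a}$, and
\begin{equation}\label{eq:Bott}
j\le\nu^2+\sum_a\mu'_{b_a},\qquad \mu'_{b_a}\le b_a+\lambda_a^--c .
\end{equation}
Let $\Sigma$ be the set of all $b_a$.

Evaluate \eqref{eq:mu} on a purely odd space. It shows that $\mu'$ is a
weight of $\Lambda^k(\Sym^2K\otimes\Bbbk^\nu)\otimes K^{\otimes h}$. Thus
there is a graph on the positive integers, with $k$ edges, with loops
allowed, and with multiplicities at most $\nu$, such that
\[
\mu'_b=\deg(b)+h_b,\qquad h_b\ge0,\quad \sum_b h_b=h .
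\]
Let $w$ be the number of edges disjoint from $\Sigma$ plus
$\sum_{b\notin\Sigma}h_b$. At most $\nu^3$ edges have both ends in $\Sigma$.
Therefore,
\[
l+k-1-\nu^2\le j-\nu^2\le\sum_{b\in\Sigma}\mu'_b\le k+h+\nu^3-w .
\]
Hence $w\le c_2z$, where $c_2=c_1+\nu^3+\nu^2+1$. A vertex outside $\Sigma$
is joined to $\Sigma$ by at most $\nu^2$ edges, so
\begin{equation}\label{eq:outside}
\sum_{b\notin\Sigma}\max(\mu'_b-\nu^2,0)\le2c_2z .
\end{equation}

Put $c_3=\nu^2+8\nu c_2$, and call $a$ long if $\mu'_{b_a}>c_3$. For such
$a$, at least $b_a-\nu$ columns outside $\Sigma$ are longer than $c_3$. By
\eqref{eq:outside}, $b_a\le\nu+z/(4\nu)$. If a long index exists, then
\eqref{eq:Bott} and \eqref{eq:neg} give
\begin{align*}
j&\le\nu^2+\nu c_3+(\nu^2+z/4)+(l+k+z/2+c_0)-c\\
 &\le i+1+2\nu^2+\nu c_3+c_0-c .
\end{align*}
For large $c$ this contradicts $j>i-2$. If there is no long index, then
$i\le j+1\le\nu^2+\nu c_3+1$. Only finitely many weights occur for these $i$.
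For large $c$ all of them become dominant after the twist, which contradicts
$j>0$.

Thus $H_t^{>0}(\cE(N)(e))=0$. Now $(\mathrm I_1)$ follows from
\eqref{eq:remove} and Lemma~\ref{lem:shapes}.
\end{proof}

\section{Symmetric algebras with Pfaffian relations}

In this section we assume $(\mathrm I_n)$ and prove $(\mathrm{II}_n)$. Write
$D=D_n$, and fix $q\ge0$ and $\rho\ge1$. An alternating $\rho$-form $\Delta$
on a space $X$, with values in a commutative algebra, is {\em decomposable}
if it satisfies the Pl\"ucker relations
\[
(\iota_B\Delta)\wedge\Delta=0,\qquad B\in\Lambda^{\rho-1}X,
\]
where $\iota$ denotes contraction. Let $\Pl(X)$ be the quotient of
$\Sym(\Lambda^\rho X)$ by these relations. It is the homogeneous coordinate
ring of the Grassmannian $\Gr(X)$ of $\rho$-dimensional quotients of $X$. We
call its natural grading the {\em level}.

Consider $F_0=\Sym(L^{\oplus q})\otimes\Pl(\fk)$. Let
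$p_1,\dots,p_q:L\to F_0$ be the inclusions of the copies of $L$, let $\Delta$
be the universal decomposable form on $\fk$, and put
$\omega_g(w,w')=p_g([w,w'])$ for $w,w'\in\fk$. Define $R$ as the quotient of
$F_0$ by the relations
\begin{equation}\label{eq:R}
d_{CE}\Delta=0,\quad \Delta\wedge\omega_g=0,\quad p_g(D)=0,\quad
\Delta(D,\fk,\dots,\fk)=0 .
\end{equation}
Here $d_{CE}$ is the Chevalley--Eilenberg differential of $\fk$ with trivial
coefficients.

Let $N$ be a subquotient of $C\otimes R\otimes E$ graded by level, where $E$
is an $n$-tensor module. As a $\Pl(K)$-module, $N$ defines an equivariant
sheaf $N^\sim$ on $\Gr(K)$. This sheaf is graded by the degree minus $\rho$
times the level. Similarly, $\cK(N)$ defines a complex of sheaves
$\cK(N)^\sim$.

Refine the flag by writing $K=Q_{s+1}\oplus K^+$, where $Q_{s+1}$ has a basis
$y_1,\dots,y_\rho$. The objects attached to the new flag carry the
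superscript~$+$. The quotient $K/K^+$ is the base point of $\Gr(K)$. Put
\[
C^+=\Sym\big((\fa^+)^{\oplus(p+q)}\oplus((Q\oplus Q_{s+1})^*\otimes(\fa^+)')\big).
\]
Since $\fk^+\subseteq\fk$, the module $E$ is a quotient of an $n$-tensor
module $E^+$ for the new flag.

\begin{lemma}\label{lem:chart}
To each $N$ one can attach a subquotient $\bar N$ of $C^+\otimes E^+$ with
the following properties.

{\rm (i)} If $N_1\subseteq N_2$ are submodules, then
$\bar N_1\subseteq\bar N_2$, and equality implies $N_1^\sim=N_2^\sim$.

{\rm (ii)} The fibre of $\cK(N)^\sim(e)$ at the base point has a filtration,
finite in each degree, whose associated graded complex is
$\cK(\bar N)\otimes\det(Q_{s+1})^e$.
\end{lemma}

\begin{proof}
Put $u=\Delta(y_1,\dots,y_\rho)$. After inverting $u$ we have
$\Delta=u\,b^1\wedge\dots\wedge b^\rho$, where $b^i$ are linear forms on
$\fk$ with $b^i(y_l)=\delta_{il}$. The level zero part $R[u^{-1}]_0$ is
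generated by all $p_g(L)$ and $b^i(\fk^+)$. Let $\fb$ be its ideal generated
by the $b^i(\fk^+)$.

For $w\in\fk^+$, put $\hat w=w-\sum_ib^i(w)y_i$. Evaluate $d_{CE}\Delta$ on
$\hat w,\hat w'$ and all $y_l$ except $y_i$, and evaluate
$\Delta\wedge\omega_g$ on $\hat w,\hat w'$ and all $y_l$. This gives
$b^i([\hat w,\hat w'])=0$ and $p_g([\hat w,\hat w'])=0$. Hence
\[
b^i([w,w'])\in\fb^2,\qquad p_g([w,w'])\in\fb .
\]
So the associated graded module of $C\otimes R[u^{-1}]_0\otimes E$ for the
$\fb$-adic filtration is a quotient of
\[
M=\Sym(Q_{s+1}^*\otimes K^+)\otimes C^+\otimes E^+ ,
\]
where the first factor is generated by the $b^i(x)$, $x\in K^+$.

For $\delta\in\fg$ we have
\[
\delta b^i(w)=b^i(\delta w)-\sum_lb^l(w)b^i(\delta y_l).
\]
Therefore $\fg^+$ preserves the filtration, and it acts on the classes of the
$b^i(w)$ as on $Q_{s+1}^*\otimes\fm^+$. For a basis vector $x$ of $K^+$, the
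derivation $x\mapsto y_i$ lowers the filtration by at most one and induces
$\partial/\partial b^i(x)$. Thus, if $N$ is a submodule, the preimage of
$\gr N[u^{-1}]_0$ in $M$ is stable under all multiplications by $b^i(x)$ and
all derivatives in these variables. It follows that this preimage equals
$\Sym(Q_{s+1}^*\otimes K^+)\otimes\bar N$ for some
$\bar N\subseteq C^+\otimes E^+$. The space $\bar N$ is the intersection of
the preimage with $C^+\otimes E^+$, so it is stable under $C^+$ and $\fg^+$.
For $N=N_2/N_1$, put $\bar N=\bar N_2/\bar N_1$.

All generators other than the $b^i(x)$ have positive degree, while $b^i(x)$
has degree one in $K^+$. So the filtration is finite on each weight space.
Since $\GL(K)$ is transitive on $\Gr(K)$, we get~(i).

To obtain the fibre in (ii), replace $K^+$ with $K^+\oplus\tV$ and factor out
the elements $b^i(x)$, $x\in K^+$. They form a regular sequence on the
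associated graded module, so the quotient commutes with $\gr$. The remaining
variables $b^i(v)$, $v\in\tV$, generate $\Sym(Q_{s+1}^*\otimes\tV)$, and
$d\,b^i(v)=b^i(dv)$. Finally, $u^e$ transforms as $\det(Q_{s+1})^e$
modulo~$\fb$.
\end{proof}

By $(\mathrm I_n)$, the module $\bar N$ is good. In particular, the sheaves
of submodules of $C\otimes R\otimes E$ satisfy the ACC. The next lemma
applies to the modules $N$ above, and also (with $C=\Bbbk$) to subquotients
of tensor products of $F_0$ with finitely many copies of $L$. In all these
cases each homogeneous component of $N^\sim$ is a homogeneous bundle of
finite length.

\begin{lemma}\label{lem:transfer}
{\rm (i)} Computing $H^j(N^\sim(e))$ commutes with replacing $N$ by $N[\tV]$.
This is compatible with the map $N_e\to H^0(N^\sim(e))$.

{\rm (ii)} If $H^{>0}(\cK(N)^\sim(e))=0$, then $H^{>0}(N^\sim(e))=0$.
\end{lemma}

\begin{proof}
(i) It suffices to adjoin a finite-dimensional space $X$ to $K$ and to take
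the part multilinear in a basis of $X$. Let $O\subseteq\Gr(K\oplus X)$
consist of the quotients onto which $K$ maps surjectively. The map
$O\to\Gr(K)$ is affine. The sheaf of the $\Pl(K)$-module $N(K\oplus X)$ is
the direct image of $N^\sim|_O$. The complement of $O$ has codimension
$\dim K-\rho+1$, so restriction to $O$ does not change the cohomology of
bundles for $j<\dim K-\rho$. By Bott's theorem, in a fixed degree both sides
vanish for $j$ above a bound independent of $\dim K$. This proves (i).

(ii) Use induction on the degree. By (i) and the induction hypothesis, the
terms $\cK_i(N)^\sim(e)$ with $i>0$ have no higher cohomology in the given
degree. Hence $H^j(N^\sim(e))$ embeds into $H^j(\cK(N)^\sim(e))$ for $j>0$.
\end{proof}

\begin{lemma}\label{lem:Serre}
For every subquotient $N$ of $C\otimes R\otimes E$ graded by level, there is
$c$ such that for all $e\ge c$
\[
N_e=H^0(N^\sim(e)),\qquad H^{>0}(N^\sim(e))=0 .
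\]
\end{lemma}

\begin{proof}
The vanishing follows from the positivity of $\bar N$, with $t=s+1$ and
$\cT=\Bbbk$, by Lemmas \ref{lem:chart}(ii) and \ref{lem:transfer}(ii). Let us
prove the first equality.

Start with $N=R$ and $C=\Bbbk$. The ideal $D$ is a quotient of a finite sum
of tensor products of copies of $L$ and $\fk$. So \eqref{eq:R} gives a
presentation
\[
F_1\to F_0\to R\to0,
\]
where $F_1$ is a finite sum of products of $F_0$ with copies of $L$ and
$\fk$, up to shifts of level. Let $J$ and $J'$ be the image and the kernel of
the first map. For large $e$ we have $(F_i)_e=H^0(F_i^\sim(e))$. Indeed, the
factors other than $\Pl(\fk)$ give trivial bundles. For $\Pl(\fk)$, apply the
restriction to $O$ from the previous proof to finite-dimensional subspaces
$X\subseteq L'$.

The fibre of $F_0[\tV]^\sim$ is the symmetric algebra of the complex
\[
L[\tV]^{\oplus q}\oplus\big(Q_{s+1}^*\otimes(\fk[\tV]/K)\big),
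\]
whose second summand is acyclic. Form the Koszul complexes with respect to
$p_1(V),\dots,p_q(V)$. For $F_0$ and $F_1$, the fibres of these complexes
have homology of finite length, concentrated in homological degree zero. For
$R$, the module $\bar R$ is a quotient of a coefficient algebra, so
Proposition~\ref{prop:base} applies. By the long exact sequences, a
composition factor of the $i$th homology for $J$ or $J'$ comes from $F_0$,
from $F_1$, or from the $(i+1)$st or $(i+2)$nd homology for $R$. After a
large twist, independent of $i$, it has no cohomology in degrees $j>i$. The
argument for \eqref{eq:remove} and Lemma~\ref{lem:transfer}(ii) now show that
$J^\sim(e)$ and $J'^\sim(e)$ have no higher cohomology for large $e$. Hence
\[
(F_1)_e\to(F_0)_e\to H^0(R^\sim(e))\to0
\]
is exact, as required.

The equality for $C\otimes R\otimes X$, where $X$ is any module, follows at
once. Now let $N$ be a submodule of $C\otimes R\otimes E$. Then
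$N_e\to H^0(N^\sim(e))$ is injective for large $e$. By the ACC for sheaves,
finitely many elements of $N$ generate a submodule with the same sheaf.
Multiplying them by powers of $u$, we may assume that they have the same
level. The $\fg$-module $X$ which they generate involves a bounded number of
factors from $C$ and $R$, so it is a subquotient of an $n$-tensor module. The
map $C\otimes R\otimes X\to N$ is surjective on sheaves, and the vanishing
proved above applies to its kernel. Hence $N_e\to H^0(N^\sim(e))$ is
surjective for large $e$. The statement for subquotients follows from that
for submodules.
\end{proof}

\begin{proposition}\label{prop:Pf}
$(\mathrm I_n)$ implies $(\mathrm{II}_n)$.
\end{proposition}

\begin{proof}
Regard $\omega_1,\dots,\omega_q$ as forms on $\fk$ with values in
$C\otimes A_n^{\otimes q}$. They are closed, and $\omega_g^{m/2}=0$. For
$r=(r_1,\dots,r_q)$, put
$\omega^r=\omega_1^{r_1}\wedge\dots\wedge\omega_q^{r_q}$. Let $B_r$ be the
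quotient of $C\otimes A_n^{\otimes q}$ by the values of all $\omega^{r'}$
with $r'$ lexicographically greater than $r$. We prove that $M=B_r\otimes E$
is good for all $E$, by lexicographic induction over the finite set of $r$
with all $r_g<m/2$. For the greatest $r$ this is $(\mathrm{II}_n)$.

For $r=0$, all $p_g$ vanish on $[\fk,\fk]$. So $B_0$ is a quotient of the
coefficient algebra $C\otimes\Sym(\fa^{\oplus q})$, and $(\mathrm I_n)$
applies.

Let $r\ne0$, $\Delta=\omega^r$, $\rho=2\sum r_g$, and let $I\subseteq B_r$ be
the ideal generated by the values of $\Delta$. Each $I^eM/I^{e+1}M$ is a
subquotient of $(B_r/I)\otimes\fh_n^{\otimes\rho e}\otimes E$. By induction,
all modules $M/I^eM$ are good.

The form $\Delta$ satisfies \eqref{eq:R} over $B_r$. Let us show that it is
decomposable. Suppose that
$\beta=\omega_1^{r_1}\wedge\dots\wedge\omega_{g-1}^{r_{g-1}}$ is
decomposable, and let $\omega=\omega_g$, $a=r_g>0$. Then
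$\beta\wedge\omega^{a+1}=0$. Contract $\beta\wedge\omega^a$ with vectors
$w_1,\dots,w_k$ so as to obtain a $1$-form. The result is a combination of
$1$-forms $\iota_B\beta$ and of $\iota_z\omega$, where
\[
z=\sum_i(-1)^i(\beta\wedge\omega^{a-1})(w_1,\dots,w_{i-1},w_{i+1},\dots,w_k)\,w_i .
\]
We have $\iota_B\beta\wedge\beta=0$. This also gives $\iota_z\beta=0$, since
\[
(\iota_z\beta)(B)=\pm(\iota_B\beta\wedge\beta\wedge\omega^{a-1})(w_1,\dots,w_k).
\]
Therefore
\[
(a+1)\,\iota_z\omega\wedge\beta\wedge\omega^a
=\iota_z(\beta\wedge\omega^{a+1})=0,
\]
and $\beta\wedge\omega^a$ is decomposable.

Thus the Rees algebra $\bigoplus_eI^e$ is a quotient of $C\otimes R$. For a
submodule $N\subseteq M$, the module
\[
N^\bullet=\bigoplus_e(N\cap I^eM)
\]
is a subquotient of $C\otimes R\otimes E$.

Let $N_1\subseteq N_2\subseteq\dots$ be a chain in $M$ with union $N$. The
sheaves of $N_i^\bullet$ and $N^\bullet$ coincide for some $i$. By
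Lemma~\ref{lem:Serre}, $N_i\cap I^eM=N\cap I^eM$ for some $e$. Since $M/I^eM$
satisfies the ACC, the chain stabilizes.

Finally, fix $N\subseteq M$ and an admissible $\cT$. Choose $c$ which works
in Lemma~\ref{lem:Serre} for $N^\bullet$, and in the definition of positivity
for $\overline{N^\bullet}$ and $\cT$. By Lemma~\ref{lem:transfer}(i), the
complex $\cK(N\cap I^cM)$ computes the hypercohomology of
$\cK(N^\bullet)^\sim(c)$ on $\Gr(K)$. Let $t\le s$, and let $\mathcal X$ be
the fibre of $\cK(N^\bullet)^\sim$ at the base point. The Leray spectral
sequence of the projection $G_t/(P^+\cap G_t)\to G_t/(P\cap G_t)$, whose
fibre is $\Gr(K)$, gives
\[
H^j_t\big(\cK(N\cap I^cM)\otimes\cT(e)\big)
=H^j_t\big(\mathcal X\otimes\cT(e,c)\big).
\]
If $e$ is $2c$-large, then $(e,c)$ is $c$-large, and the right-hand side
vanishes for $j>0$ by Lemma~\ref{lem:chart}(ii). The quotient
$N/(N\cap I^cM)$ is positive, being a submodule of $M/I^cM$. So the required
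vanishing holds for $N$ and $\cT$.
\end{proof}

\section{The finite basis theorem}

Assume $(\mathrm{II}_n)$. Write $D=D_n$, $\fh=\fh_n$, and use the notation of
\eqref{eq:Magnus}.

\begin{definition}
A {\em $q$-module} is a $C$-module $Y$ with $q$ commuting right actions of
$U$, also commuting with $C$, such that the following conditions hold.
\begin{enumerate}
\item The derivations $V\to D$ act on $Y$ as zero.
\item There is an exhaustive filtration $Y_0\subseteq Y_1\subseteq\dots$ by
$\fg$-stable $C$-submodules, with $Y_i\fh\subseteq Y_{i+1}$ for each action,
such that $\gr Y$ is a subquotient of $C\otimes A_n^{\otimes q'}\otimes E$.
Here $E$ is an $n$-tensor module, $q'\ge q$, and the last $q'-q$ copies of
$\fh$ act on $\gr Y$ as zero.
\end{enumerate}
\end{definition}

By $(\mathrm{II}_n)$ and Lemma~\ref{lem:closure}, every $q$-module is good.
The class of $q$-modules is closed under subquotients and finite sums. It
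also contains $Y\otimes\fh$ with one of the actions made diagonal. The
homology $H_i(\fh,Y)$ for one of the actions is a subquotient of
$Y\otimes\Lambda^i\fh$ on which the diagonal action is trivial. Hence it is a
$(q-1)$-module.

For $k\le q$, put $Y\langle k\rangle=Y\otimes_{U^{\otimes k}}W^{\otimes k}$,
using the first $k$ actions.

\begin{lemma}\label{lem:Magnus}
For every $q$-module $Y$, all $\Tor_i^{U^{\otimes k}}(Y,W^{\otimes k})$, in
particular $Y\langle k\rangle$, are good with respect to the remaining $q-k$
actions.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being known.

{\em Step 1.} The complex $[\Omega\to U]$, placed in homological degrees $0$
and $-1$, consists of free $U$-modules and has homology $W$ and $\Bbbk$. The
cone of $W^{\otimes k}\to[\Omega\to U]^{\otimes k}$ is therefore an iterated
extension of shifts of products $X_1\otimes\dots\otimes X_k$, where each
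$X_l$ is $W$ or $\Bbbk$ and at least one is $\Bbbk$. For such a product, the
modules $\Tor_i^{U^{\otimes k}}(Y,X_1\otimes\dots\otimes X_k)$ are good. This
follows from the induction hypothesis and the spectral sequence which takes
the homology for the factors $\Bbbk$ first.

The complex $Y\otimes_{U^{\otimes k}}[\Omega\to U]^{\otimes k}$ has no terms
in positive homological degrees. Denote its zeroth homology by
$\mathcal Z(Y)\subseteq Y\otimes V^{\otimes k}$. We conclude that the modules
$\Tor_i^{U^{\otimes k}}(Y,W^{\otimes k})$ with $i>0$ are good, and that
\[
\partial:Y\langle k\rangle\to\mathcal Z(Y)
\]
has a good kernel and a good cokernel.

{\em Step 2.} Let us show that $Y\langle k\rangle$ is positive. Put
$X=Y\langle k-1\rangle$. By induction, all $X\otimes\fh^{\otimes l}$ are good
for the diagonal $k$th action. From \eqref{eq:Magnus} we get exact sequences
\begin{gather*}
0\to H_2(\fh,X)\to Y\langle k\rangle\to B\to0,\\
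0\to B\to X\otimes_U\Omega\to X\otimes_UU_+\to0 .
\end{gather*}
The module $H_2(\fh,X)$ is a subquotient of $X\otimes\Lambda^2\fh$, so it is
positive. The module $X\otimes_UU_+$ is the quotient of $X\otimes\fh$ by the
submodule $B_1$ of Chevalley--Eilenberg boundaries, so both it and $B_1$ are
positive. The complex $\cK(X\otimes_U\Omega)$ has a filtration with quotients
$\cK(X)\otimes\Lambda^rV$, $r\ge1$, where $\Lambda^rV$ is in homological
degree $r-1$. Hence $X\otimes_U\Omega$ is positive as well.

To see that $B$ is positive, it remains to check that
$X\otimes_U\Omega\to X\otimes_UU_+$ induces a surjection on
$H^0_t(\cK(\,\cdot\,)\otimes\cT(e))$ for sufficiently large $e$. The
composition
\[
X\otimes L\to X\otimes_U\Omega\to X\otimes_UU_+
\]
is surjective, and its kernel is an extension of $B_1$ by $X\otimes D$. This
kernel is positive by Lemma~\ref{lem:closure}. So the composition already
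induces a surjection. Thus $B$ and $Y\langle k\rangle$ are positive.

{\em Step 3.} Let $Y'$ be the direct sum of the $k!$ modules obtained from
$Y$ by permuting the first $k$ actions. Then $S_k$ acts on
$Y'\langle k\rangle$, and its invariants form $Y\langle k\rangle$. Let $N$ be
a submodule of $Y\langle k\rangle$. For $f\in N$, write
\[
\partial f=\sum f_{v_1\dots v_k}\otimes v_1\otimes\dots\otimes v_k,
\qquad f_{v_1\dots v_k}\in Y',
\]
where the $v_l$ run over the basis of $V$. Let $N^\circ\subseteq Y'$ be the
$U^{\otimes k}$-submodule generated by all these coefficients. It is stable
under $C$, $S_k$, and the other actions of $U$. It is also stable under
$\fg$, since $\delta(f_{v_1\dots v_k})$ differs from
$(\delta f)_{v_1\dots v_k}$ by an element of $N^\circ$.

Let $\varphi:V\to W$ be a linear map killing almost all basis vectors. Extend
it $U$-linearly to $\Omega$, and let $\varphi_l$ be the operator
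$\varphi\partial$ acting on the $l$th factor $W$. A derivation $V\to D$ which
lifts $\varphi$ acts on $Y\langle k\rangle$ as $\sum_l\varphi_l$. Replacing
$\varphi$ with $(\varphi\partial)^{a-1}\varphi$, we see that all power sums
$\sum_l\varphi_l^a$ preserve $N$. Hence so does the product
$\varphi_1\cdots\varphi_k$. Polarize it in $\varphi$, and substitute the maps
which send one basis vector $v_l$ to $w_l\in W$ and the others to zero. It
follows that $N$ contains the symmetrization of every element
$f_{v_1\dots v_k}\otimes w_1\otimes\dots\otimes w_k$. Thus
\[
N^-\subseteq N\subseteq N^+,
\]
where $N^-$ is the image of $N^\circ\langle k\rangle^{S_k}$, and
$N^+\subseteq Y\langle k\rangle$ is the preimage of
$\mathcal Z(N^\circ)^{S_k}$ under $\partial$. By Step~1 for $Y'$ and
$N^\circ$, the quotient $N^+/N^-$ is good.

In an ascending chain of submodules $N$, the modules $N^\circ$ stabilize.
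From then on the chain lies between fixed $N^-$ and $N^+$, so it stabilizes
too. The kernel of $N^\circ\langle k\rangle\to Y'\langle k\rangle$ is
contained in the kernel of $\partial$, so it is good. By Step~2 for
$N^\circ$, the module $N^-$ is positive. Since $N/N^-$ is good, $N$ is
positive.
\end{proof}

\begin{proposition}\label{prop:step}
$(\mathrm{II}_n)$ implies $(\mathrm I_{n+1})$.
\end{proposition}

\begin{proof}
Let $\bar U$ be the quotient of $U$ by the ideal generated by the values of
\eqref{eq:Pf} on $\fh$. For the Poincar\'e--Birkhoff--Witt filtration,
$\gr\bar U$ is a quotient of $A_n$. The derivations $V\to D$ act trivially on
$C$, because $D\subseteq[\fk,\fk]$. So $Y=C\otimes E\otimes\bar U^{\otimes k}$
is a $k$-module for every $n$-tensor module~$E$.

The algebra $\fh_{n+1}$ satisfies \eqref{eq:St}. Hence its abelian ideal
$D_n/D_{n+1}$ is a quotient of $\bar U\otimes_UW$. Therefore the product of
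$C$ with an $(n+1)$-tensor module has a finite filtration whose factors are
quotients of modules $Y\langle k\rangle$. These are good by
Lemma~\ref{lem:Magnus}.
\end{proof}

By Propositions \ref{prop:base}, \ref{prop:Pf}, and \ref{prop:step}, the
assertion $(\mathrm I_n)$ holds for all $n$. For the trivial flag ($s=0$) and
$C=\Bbbk$ it gives the following.

\begin{theorem}\label{thm:ACC}
Let $F$ be the free algebra of countable rank in a solvable variety of Lie
algebras satisfying a standard identity. For every $k$, the subspaces of
$F^{\otimes k}$ stable under the derivations of $L$ satisfy the ascending
chain condition.
\end{theorem}

\begin{theorem}\label{thm:main}
Over a field of characteristic zero, every solvable Lie algebra satisfying a
standard identity has a finite basis of identities.
\end{theorem}

\begin{proof}
Let $T\subseteq L$ be the ideal of identities of a nonzero algebra of this
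kind, and let $F=L/T$. Then $T\subseteq L'$. As in Hopf's formula, the
bracket induces a surjection
\[
F\otimes F\to L'/[T,L],
\]
which commutes with derivations. By Theorem~\ref{thm:ACC}, the subspace
$T/[T,L]$ is generated under derivations by the classes of finitely many
homogeneous elements. Let $T_1\subseteq T$ be the T-ideal generated by these
elements. Since T-ideals are stable under derivations, $T=T_1+[T,L]$.
Induction on the degree gives $T=T_1$.
\end{proof}

\begin{corollary}
Every solvable variety of Lie algebras of characteristic zero with a standard
identity has the Specht property: all its subvarieties are finitely based.
\end{corollary}

\begin{corollary}
Let $A$ be a commutative associative algebra of characteristic zero with
commuting derivations $\partial_1,\dots,\partial_n$. Every solvable Lie
subalgebra of $A\partial_1+\dots+A\partial_n$ has a finite basis of
identities. In particular, this holds for $\mathfrak u_n$ and all its
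subalgebras. The same is true for solvable Lie algebras of smooth vector
fields on a finite-dimensional manifold.
\end{corollary}

Indeed, \eqref{eq:St} with $m=(n+1)^2$ is an identity of differential
polynomials in the coefficients of the vector fields, and on a manifold it
can be checked in local coordinates.

\end{document}
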